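\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Zero resistance in a range of directions\\ requires concave mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plakhov and Roshchina conjectured that no body with a mirror surface is invisible or has zero resistance in a set of directions of positive measure. We prove this, in every dimension and with no bound on the number of reflections, for bodies without concave points, and in particular for all polyhedra. Infinitely many faces are allowed, provided that the set of edges is thin enough.
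\end{abstract}

\section{Introduction}

A cloak is of little use if it stops working as soon as the observer moves. For devices made of mirrors, one therefore wants to know how large the set of directions of invisibility can be. The same question arises in Newtonian aerodynamics. A body has zero resistance if the particles of a parallel flow leave it with their original velocity. Since a real flow is never exactly parallel, one asks whether this can happen for a whole range of velocities.

Bodies of zero resistance and bodies invisible in one direction were found by Aleksenko and Plakhov \cite{AP}. Some of them have only flat mirrors. Plakhov and Roshchina \cite{PR1} constructed a body invisible in two directions, and showed by a phase volume argument that no body has zero resistance in all directions. Bodies with infinitely many components can be invisible in three directions in space \cite{PR2}, and in the plane in any finite number of directions making angles commensurable with $\pi$ \cite{P}. Burdzy and Kulczycki \cite{BK} showed that finitely many flat mirrors can be approximately invisible in almost all directions.

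It was conjectured in \cite{PR1} that neither invisibility nor zero resistance is possible in a set of directions of positive measure. For plane bodies with piecewise smooth boundary this follows from \cite{PR3}, where a ray is found that reflects once near a vertex of the convex hull and escapes. That argument is two-dimensional: in space, a ray reflected near a vertex can be intercepted by another part of the body. A local version of the question, Plakhov's invisibility conjecture, is related to Ivrii's conjecture on periodic orbits. Glutsyuk \cite{G1,G2} studied it in the plane, mainly for few reflections, and a proof of Ivrii's conjecture in the plane has been announced in \cite{Iv}. The local approach, however, cannot exclude zero resistance, since two parallel flat mirrors preserve the direction of an open set of rays. Any obstruction to zero resistance has to be global.

In this paper we find such an obstruction. We prove that, in any dimension, zero resistance in a set of directions of positive measure forces a positive measure of the particles to hit concave mirrors. Consequently the conjecture of \cite{PR1} holds for all polyhedra and, more generally, for all piecewise smooth bodies whose pieces are flat or convex. The body need not be connected, it may have trapped trajectories, and the number of reflections need not be bounded. We do not prove the conjecture for bodies with concave mirrors. For them, our result reduces it to a local question; see Remark~\ref{r local}.

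The main tool is an energy identity for Fourier modes in the velocity variable. It goes back to Guillemin and Kazhdan \cite{GK}, and the form in which we sum it is a version of the commutator formula of Pestov and Uhlmann \cite{PU}. Cauchy--Riemann operators were used in a related way by Forni \cite{F} on flat surfaces with conical points. We combine the identity with a phase volume estimate in the spirit of \cite{PR1} and with the logarithmic cut-off of potential theory.

We now give precise definitions. Throughout, $n\ge2$, and $|\cdot|$ applied to a subset of $\R^n$ or $S^{n-1}$ is its Lebesgue measure.

\begin{definition}\label{d body}
A {\it body} is a compact set $B\subset\R^n$ with nonempty interior, together with a closed set $E\subset\pl B$ of {\it edge points}, such that the following two conditions hold.

(a) Near each point of $\pl B\setminus E$, the set $B$ is the subgraph of a $C^2$ function in suitable Cartesian coordinates. Such points are called {\it regular}.

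(b) The neighborhoods $E_\ve=\{x:\dist(x,E)<\ve\}$ satisfy
\begin{equation}\label{thin}
\int_0^1\frac{\ve\,d\ve}{|E_\ve|}=\infty .
\end{equation}
\end{definition}

If the boundary is piecewise smooth, so that $E$ is covered by finitely many compact $(n-2)$-dimensional Lipschitz pieces, then $|E_\ve|=O(\ve^2)$ and (\ref{thin}) holds. It also holds if $|E_\ve|=O(\ve^2\log(1/\ve))$. This allows, for instance, a plane body made of infinitely many similar polygons shrinking geometrically to a point.

Put $\Om=\R^n\setminus B$. At a regular point, let $\nu$ be the outer unit normal and $\II$ the second fundamental form, with the sign for which $\II>0$ on a ball. A regular point is {\it concave} if $\II$ has a negative eigenvalue there. It is {\it flat} if $\pl B$ coincides with a hyperplane near it.

A billiard trajectory in $\Om$ is {\it regular} if it comes from infinity, goes to infinity, and meets $B$ only in finitely many non-tangential reflections at regular points. It is determined by its initial velocity $v\in S^{n-1}$ and by the point $\xi\in v^\perp$ on its incoming line. Denote its final velocity by $v^+$, and by $\xi^+\in(v^+)^\perp$ the corresponding point on its outgoing line. The set of $(\xi,v)$ that give regular trajectories is open, and on it $v^+$ and the points of reflection are $C^1$ functions.

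\begin{definition}\label{d zero}
(a) The body {\it has zero resistance in the direction} $v$ if, for almost all $\xi\in v^\perp$, the trajectory is regular and $v^+=v$.

(b) It {\it is invisible in the direction} $v$ if, in addition, $\xi^+=\xi$ for almost all $\xi$.

(c) A direction $v$ of zero resistance is {\it non-focusing} if, for almost all $\xi$, the trajectory has no reflection at a concave point.
\end{definition}

In Section~2 we show that in a non-focusing direction the flow moves in rigid beams, which can be split only by edges. In Section~3 we prove that the non-focusing directions of zero resistance form a set of measure zero.

\section{The flow in a non-focusing direction}

By an {\it initial arc} we mean a part of a trajectory, from infinity up to some moment, that meets $B$ only in finitely many non-tangential reflections at regular points.

\begin{theorem}\label{t beams}
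Let $v$ be a non-focusing direction of zero resistance, and consider trajectories with initial velocity $v$.

(a) All points of reflection of an initial arc are flat.

(b) When an initial arc is continued, its next contact with $B$ cannot be a tangency at a regular point.

(c) Let $\gamma$ be a regular trajectory, and let $y\in v^\perp$ satisfy $|y|<\dist(\gamma,E)$. Then the trajectory $\gamma_y$, whose incoming line is that of $\gamma$ shifted by $y$, is regular. It is reflected in the same hyperplanes as $\gamma$, in the same order, and
$$
\dist(\gamma_y,E)\ge\dist(\gamma,E)-|y| .
$$
\end{theorem}

\begin{proof}
(a) By continuity, every regular trajectory with initial velocity $v$ has $v^+=v$, and $\II\ge0$ at all its points of reflection. We first show that $\II=0$ at these points, using Sinai's monotonicity of wave fronts \cite{S}.

Vary $\xi$, keeping $v$ fixed. Let $J$ be the transversal variation of the position, and let $J'$ be the variation of the velocity. Along a free segment, $\frac{d}{dt}(J\cdot J')=|J'|^2$. At a reflection with incoming velocity $w$, let $\zeta$ be the variation of the point of reflection. Then $J$ is the projection of $\zeta$ to $w^\perp$, and it is replaced with its mirror image. Differentiating $w^+=w-2(w\cdot\nu)\nu$, we see that $J\cdot J'$ increases by $2|w\cdot\nu|\,\II(\zeta,\zeta)$.

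Thus $J\cdot J'$ is nondecreasing. It vanishes on the first and on the last segment, because $J'=0$ there. Hence $J'=0$ on all segments, and $\II(\zeta,\zeta)=0$ at all reflections. In particular $J$ is transported isometrically, so $\zeta$ ranges over the whole tangent space as we range over all variations of $\xi$. This gives $\II=0$.

Now take an initial arc, and suppose that its first $j-1$ points of reflection are flat. The nearby particles with initial velocity $v$ then reach the $j$th point as a parallel beam, which covers a neighborhood of this point in $\pl B$. Almost all of their trajectories are regular. So $\II=0$ almost everywhere in that neighborhood, and hence everywhere in it. The $j$th point is therefore flat, and (a) follows by induction.

(b) Suppose the next contact is a tangency at a regular point. Choose coordinates centered at this point so that the velocity is $(1,0,\dots,0)$ and locally $B=\{x_n\le g(x_1,\dots,x_{n-1})\}$, with $g(0)=0$ and $\nabla g(0)=0$. Put $\varphi(t)=g(t,0,\dots,0)$. For some $\delta>0$ we have $\varphi<0$ on $[-\delta,0)$.

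By (a), the nearby particles arrive as a parallel beam. So there is $\eta>0$ such that, for each $h\in(-\eta,0)$, some initial arc ends at the point $(-\delta,0,\dots,0,h)\in\Om$ with velocity $(1,0,\dots,0)$. Take a regular value $h\in(-\eta,0)$ of $\varphi$, and let $t_0\in(-\delta,0)$ be the first point where $\varphi=h$. Then $\varphi'(t_0)>0$. Let $t_1\le0$ be the first zero of $\varphi'$ after $t_0$. It exists because $\varphi'(0)=0$.

For $t\in[t_0,t_1)$, the particle at height $\varphi(t)$ next meets $B$ at the point with first coordinate $t$, and does so non-tangentially. By (a), $\varphi''(t)=0$. Therefore $\varphi'(t_1)=\varphi'(t_0)>0$, a contradiction.

(c) Let $P_1,\dots,P_k$ be the hyperplanes in which $\gamma$ is reflected, and let $\nu_1,\dots,\nu_k$ be the corresponding outer normals. Consider the set of $s\in[0,1]$ for which $\gamma_{sy}$ is regular and is reflected in $P_1,\dots,P_k$ with these normals. This set contains $0$, and it is open by (a). It suffices to show that if it contains $[0,s_*)$, then it contains $s_*$.

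Parametrize the trajectories by time so that $\gamma_{sy}(t)=\gamma(t)+sy$ before the first reflection. For fixed $t$, the point $\gamma_{sy}(t)$ is a continuous piecewise affine function of $s\in[0,s_*)$, and it moves with speed $|y|$. Thus the trajectories converge, as $s\to s_*$, to a broken line $\Gamma$ with
$$
\dist(\Gamma,E)\ge\dist(\gamma,E)-s_*|y|>0 .
$$
The vertices of $\Gamma$ are regular points of $\pl B$, with normals $\nu_1,\dots,\nu_k$. Two consecutive vertices cannot coincide. Otherwise $\nu_j=\nu_{j+1}$, whereas the velocity $w$ between the two reflections satisfies $w\cdot\nu_j>0>w\cdot\nu_{j+1}$.

The line $\Gamma$ does not enter the interior of $B$. If it had any further contact with $B$, the first such contact would be a tangency at a regular point, contrary to (b). So $\Gamma=\gamma_{s_*y}$ is regular. The estimate in (c) is the last displayed inequality with $s_*=1$.
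\end{proof}

\section{Non-existence of bodies of zero resistance in a range of directions}

\begin{theorem}\label{t main}
Let $B$ be a body in $\R^n$, $n\ge2$.

(a) The non-focusing directions of zero resistance of $B$ form a set of measure zero.

(b) If $B$ has no concave points, in particular if $B$ is a polyhedron, then it neither has zero resistance nor is invisible in any set of directions of positive measure.
\end{theorem}

\begin{proof}
Statement (b) follows at once from (a). We first explain the idea of the proof of (a).

Illuminate the body from a small set $A$ of non-focusing directions, and let $N(x)$ be the measure of the set of velocities of the particles passing through $x$. Zero resistance means that the body casts no shadow and creates no new beams, so $N=|A|$ far from it. Close to an illuminated face both incident and reflected particles are present, so $N\ge2|A|$ there. We will reach a contradiction by showing that $N$ is locally constant.

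To do this we damp the trajectories that pass close to the edges. An energy identity then bounds the gradient of the damped density by quantities measured far from the body, where the damped trajectories are the only defect. At a single damping scale this bound does not tend to zero. But different scales turn out to be almost orthogonal, and averaging over many of them makes the gradient arbitrarily small.

\medskip

{\bf Step 1. The illuminated part of the phase space.}
The set of non-focusing directions of zero resistance is measurable by Fubini's theorem. Suppose that it has positive measure, and let $v_0$ be a density point belonging to it. Take a regular trajectory with initial velocity $v_0$ that hits $B$. Its first point of reflection $z_0$ is flat. Let $R_0$ be the linear reflection at $z_0$, so that $R_0v_0\ne v_0$.

Choose a ball $U_0$ centered at $z_0$ and a spherical cap centered at $v_0$, so small that the cap is disjoint from its image under $R_0$ and the following holds. For $x\in U_0\cap\Om$ and $v$ in the cap, both states $(x,v)$ and $(x,R_0v)$ lie on initial arcs with initial velocity $v$. Fix a Borel subset $A$ of the cap, with $|A|>0$, consisting of non-focusing directions of zero resistance.

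Call a state $(x,w)\in\Om\times S^{n-1}$ {\it lit} if it lies on a regular trajectory with initial velocity in $A$. Let $u(x,w)$ be the indicator function of the lit states, and put
$$
N(x)=\int_{S^{n-1}}u(x,w)\,dw .
$$
For each $v\in A$, both $(x,v)$ and $(x,R_0v)$ are lit for almost all $x\in U_0\cap\Om$. Hence
\begin{equation}\label{near}
N(x)\ge2|A|\quad\text{for almost all }x\in U_0\cap\Om .
\end{equation}

Fix $L$ such that $B\subset\{|x|<L\}$. We claim that
\begin{equation}\label{far}
u(x,w)=\mathbf 1_A(w)\quad\text{for almost all }(x,w)\text{ with }|x|\ge L .
\end{equation}
From such a state, either the backward or the forward half-line misses $B$. In the first case the claim follows from Definition~\ref{d zero}. In the second case a lit state has $w\in A$, because $v^+=v$. For the converse, fix $v\in A$. The map $\xi\mapsto\xi^+$ is defined almost everywhere on $v^\perp$ and is injective. It is a local isometry by Theorem~\ref{t beams}(a), and it is the identity outside the ball $|\xi|<L$. It therefore maps this ball into itself and preserves measure, so its image has full measure. This proves (\ref{far}).

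The set $U_0\cap\Om$ lies in the unbounded component of $\Om$. By (\ref{near}) and (\ref{far}), it remains to prove that $\nabla N=0$ in $\Om$ in the sense of distributions.

\medskip

{\bf Step 2. Damping near the edges.}
If $(x,w)$ is lit and $\gamma$ is its trajectory, put $r(x,w)=\min\{1,\dist(\gamma,E)\}>0$. For all other states put $r=0$. The function $r$ is Borel and is constant along trajectories.

\begin{lemma}\label{l r}
(a) If the segment $[x,x']$ lies in $\Om$, then $|r(x,w)-r(x',w)|\le|x-x'|$.

(b) At a flat point $z$ with linear reflection $R$, the boundary values satisfy $r(z,w)=r(z,Rw)$.

(c) If $z\in\pl B$ is not a flat point, then $\sup_w r(x,w)\to0$ as $x\to z$.
\end{lemma}

\begin{proof}
Let $|x'-x|<r(x,w)$, and suppose that $[x,x')\subset\Om$. The point $x$ lies on some segment of a regular trajectory $\gamma$, with velocity $w$. Choose the shift $y$ in Theorem~\ref{t beams}(c) so that the line of this segment is displaced by the component of $x'-x$ orthogonal to $w$. Then $|y|\le|x'-x|$.

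For $0\le s\le1$, the point $x+s(x'-x)$ lies on the line of the corresponding segment of $\gamma_{sy}$. It cannot leave that segment without passing through an endpoint, which belongs to $\pl B$. Thus $x'$ lies on the closed segment of $\gamma_y$.

If $x'\in\Om$, we get $r(x',w)\ge r(x,w)-|x'-x|$. This inequality is trivial when $|x'-x|\ge r(x,w)$, and (a) follows by symmetry. If $x'\in\pl B$, then $x'$ is a point of reflection of $\gamma_y$, and so it is flat.

For $z\in E$, statement (c) follows from $r(x,w)\le\dist(x,E)$. Let $z$ be regular but not flat. A point $x\in\Om$ close to $z$ can be joined to $z$ by a broken line that lies in $\Om$ except for its endpoint $z$, and whose length tends to $0$ as $x\to z$. By what we have just proved, $r(x,w)$ cannot exceed this length. This gives (c).

In (b) we may assume that $w\cdot\nu<0$. For small $t>0$, the states $(z-tw,w)$ and $(z+tRw,Rw)$ lie on the same trajectory. Let $t\to0$ and use (a).
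\end{proof}

For $0<\ve\le1/2$, let $u^\ve=\psi(r/\ve)$, where $\psi=0$ on $[0,1]$, $\psi(t)=t-1$ on $[1,2]$, and $\psi=1$ on $[2,\infty)$. Then $u^\ve$ is locally Lipschitz in $x$, with
$$
|\nabla u^\ve|\le1/\ve,\qquad w\cdot\nabla u^\ve=0 .
$$
Here and below, $\nabla$ is the gradient in $x$. The function $u^\ve$ vanishes near every non-flat point of $\pl B$, and $u^\ve\to u$ pointwise as $\ve\to0$.

Take a smooth function $\chi(x)$ with $0\le\chi\le1$, equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge L+1$. Put
$$
f^\ve(x,w)=\chi(x)\,u^\ve(x,w)+(1-\chi(x))\,\mathbf 1_A(w).
$$
By (\ref{far}), $f^\ve\to u$ almost everywhere. The gradient $\nabla f^\ve$ is bounded and vanishes for $|x|>L+1$. Moreover,
\begin{equation}\label{transport}
w\cdot\nabla f^\ve=(w\cdot\nabla\chi)\,(u^\ve-\mathbf 1_A),
\end{equation}
which is supported in the shell $S=\{L\le|x|\le L+1\}$.

We now estimate the defect in the shell. Put
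$$
M(\ve)=1+\ve^{-2}|E_{3\ve}| .
$$
A trajectory with $0<r<2\ve$ spends time at least $2\ve$ in $E_{3\ve}$. On regular trajectories, the phase volume $dx\,dw$ equals $d\xi\,dv\,dt$. So the $d\xi\,dv$-measure of these trajectories is at most $|S^{n-1}|\,|E_{3\ve}|/(2\ve)$. Each of them spends a uniformly bounded time in $S$, since it can meet $S$ only along its first and last segments. Therefore the set
$$
\{(x,w):\ x\in S,\ 0<r(x,w)<2\ve\}
$$
has measure at most $C\ve M(\ve)$. The letter $C$ denotes constants independent of the damping scales.

Almost everywhere in $S\times S^{n-1}$ outside this set, we have $u^\ve=\mathbf 1_A$ and $\nabla u^\ve=0$. Writing $\|\cdot\|_S$ for the norm in $L^2(S\times S^{n-1})$, and using (\ref{transport}), we obtain
\begin{align}
\|f^\ve-\mathbf 1_A\|_S+\|w\cdot\nabla f^\ve\|_S&\le C\sqrt{\ve M(\ve)},\label{small}\\
\|\nabla f^\ve\|_S+\|\nabla(w\cdot\nabla f^\ve)\|_S&\le C\sqrt{M(\ve)/\ve}.\label{large}
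\end{align}

\medskip

{\bf Step 3. The energy identity.}
Let $\F$ be the space of orthonormal pairs $e=(e_1,e_2)$ in $\R^n$. We give it the $O(n)$-invariant measure whose projection to $e_1$ is the measure on $S^{n-1}$. We regard a function of $(x,w)$ as a function on $\Om\times\F$ by putting $w=e_1$. The Hermitian product and the norm in $L^2(\Om\times\F)$ are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

The circle acts on $\F$, preserving the measure, by
$$
e^\theta=(e_1\cos\theta+e_2\sin\theta,\ -e_1\sin\theta+e_2\cos\theta).
$$
Accordingly, a function $f$ splits into orthogonal modes $f_k$, $k\in\mathbb Z$, with $f_k(x,e^\theta)=\exp(ik\theta)f_k(x,e)$. Put
$$
X=e_1\cdot\nabla,\qquad Y=e_2\cdot\nabla,\qquad \eta_\pm=\tfrac12(X\mp iY).
$$
The operator $\eta_\pm$ takes the $k$th mode to the $(k\pm1)$st. Hence
\begin{equation}\label{modes}
(Xf)_k=\eta_+f_{k-1}+\eta_-f_{k+1},\qquad (Yf)_k=i(\eta_+f_{k-1}-\eta_-f_{k+1}).
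\end{equation}
Let $\Pi$ be the orthogonal projection onto the modes with $k$ odd and positive. It acts separately at each point $x$, and it commutes with the derivatives $\pl/\pl x_j$. Finally, put
$$
Q(f,h)=\langle Xf_0,Xh_0\rangle+\langle Yf_0,Yh_0\rangle .
$$

\begin{lemma}\label{l energy}
For $f=f^\ve$ and $h=f^\delta$,
\begin{equation}\label{energy}
\tfrac i2\,Q(f,h)=\langle Yf,\Pi Xh\rangle-\langle\Pi Xf,Yh\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for every $k$,
\begin{equation}\label{jacobian}
\int_\Om\int_\F\big(Xf_k\,Y\overline{h_k}-Yf_k\,X\overline{h_k}\big)\,de\,dx=0 .
\end{equation}
The integrand vanishes for $|x|>L+1$. By Lemma~\ref{l r}(c), the compact set $\overline\Om\cap\{|x|\le L+1\}$ is covered by finitely many open balls $U$, each of one of three kinds:

(i) $h=0$ over $U\cap\Om$;

(ii) $\overline U\subset\Om$;

(iii) $U\subset\{|x|<L\}$ is centered at a flat point, and $U\cap\Om$ is a half-ball.

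Using a partition of unity, it suffices to prove (\ref{jacobian}) with $f_k$ replaced by $\phi f_k$, where $\phi(x)$ is smooth and compactly supported in one of these balls. In case (i) the integrand is zero. In case (ii), for fixed $e$, it is a two-dimensional Jacobian of two Lipschitz functions, one of which has compact support. So its integral over $x$ is zero.

In case (iii), let $\sigma$ be the reflection in the boundary hyperplane, and let $R$ be its linear part. The map
$$
(x,e_1,e_2)\mapsto(\sigma x,Re_1,Re_2)
$$
preserves the measure and commutes with $X$, $Y$ and the circle action. Extend $\phi f_k$ and $h_k$ from the half-ball to $U$ as functions invariant under this map. By Lemma~\ref{l r}(a) and (b), the extensions are Lipschitz in $x$. The integral over $U\times\F$ is then zero, as in case (ii), and it equals twice the integral over the half-ball. This proves (\ref{jacobian}).

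Expanding $\eta_\pm$, we see that (\ref{jacobian}) is equivalent to
$$
\langle\eta_+f_k,\eta_+h_k\rangle=\langle\eta_-f_k,\eta_-h_k\rangle .
$$
Denote this common value by $a_k$. Taking the mean of the two expressions for $k=0$ gives $a_0=Q(f,h)/4$. Since $\nabla f$ and $\nabla h$ are square integrable, we also have $|a_k|\le\|\nabla f_k\|\,\|\nabla h_k\|\to0$ as $k\to\infty$. By (\ref{modes}),
$$
\langle(Yf)_k,(Xh)_k\rangle-\langle(Xf)_k,(Yh)_k\rangle=2i\,(a_{k-1}-a_{k+1}).
$$
Summing over $k=1,3,5,\dots$, we obtain (\ref{energy}).
\end{proof}

\medskip

{\bf Step 4. Averaging over scales.}
By (\ref{transport}), both terms on the right-hand side of (\ref{energy}) are integrals over the shell $S$. Let $\ve\le\delta$, $f=f^\ve$ and $h=f^\delta$. By (\ref{small}) and (\ref{large}),
$$
|\langle\Pi Xf,Yh\rangle|\le\|Xf\|_S\,\|\nabla h\|_S\le C\sqrt{\ve M(\ve)}\,\sqrt{M(\delta)/\delta}.
$$
In the other term we integrate by parts in $x$. This is legitimate because $\Pi Xh$ is supported in $S$ and has a square integrable gradient, with $\|\nabla\Pi Xh\|\le\|\nabla Xh\|_S$. Since $\mathbf 1_A$ does not depend on $x$, we get
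$$
|\langle Yf,\Pi Xh\rangle|=|\langle f-\mathbf 1_A,\,Y\Pi Xh\rangle|\le C\sqrt{\ve M(\ve)}\,\sqrt{M(\delta)/\delta}.
$$
Put $M_j=M(2^{-j})$ and $f^{(j)}=f^{2^{-j}}$. The form $Q$ is symmetric on real functions, so we have proved that
\begin{equation}\label{orth}
|Q(f^{(j)},f^{(l)})|\le C\,2^{-|j-l|/2}\sqrt{M_jM_l}\qquad(j,l\ge1).
\end{equation}

The part of the integral (\ref{thin}) over $[3\cdot2^{-j},\,6\cdot2^{-j}]$ is at most $C\,4^{-j}/|E_{3\cdot2^{-j}}|$. These numbers therefore have an infinite sum, and hence $\sum_jM_j^{-1}=\infty$. For each $p\ge1$, choose $q\ge p$ such that $W=\sum_{j=p}^qM_j^{-1}\ge p$, and put
$$
F^p=\sum_{j=p}^qc_jf^{(j)},\qquad c_j=\frac1{WM_j}.
$$
This is a convex combination of the functions $f^{(j)}$ with $j\ge p$. Thus $0\le F^p\le1$, and $F^p\to u$ almost everywhere. By (\ref{orth}) and the inequality $2ab\le a^2+b^2$,
\begin{equation}\label{decay}
Q(F^p,F^p)\le C\sum_{j,l}2^{-|j-l|/2}\,c_j\sqrt{M_j}\,c_l\sqrt{M_l}\le C\sum_jc_j^2M_j=\frac CW\le\frac Cp .
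\end{equation}

\medskip

{\bf Step 5. The density is locally constant.}
Fix a vector $b\in\R^n$ and a function $\phi\in C_c^\infty(\Om)$. Let
$$
b_e=(b\cdot e_1)e_1+(b\cdot e_2)e_2
$$
be the projection of $b$ to the plane spanned by $e$. By (\ref{decay}), the zero modes satisfy $b_e\cdot\nabla(F^p)_0\to0$ in $L^2$. Integrating against $\phi$ and passing to the limit, we get
$$
\int_\Om\int_\F u_0(x,e)\;b_e\cdot\nabla\phi(x)\,de\,dx=0 .
$$
The vector $b_e$ is invariant under the circle action, so here we may replace $u_0(x,e)$ with $u(x,e_1)$. For fixed $e_1=w$, the mean of $b_e$ over all unit vectors $e_2\perp w$ is
$$
\frac1{n-1}\,b+\frac{n-2}{n-1}\,(b\cdot w)\,w .
$$
The second term contributes nothing, because $w\cdot\nabla u=0$ in $\Om$. We are left with
$$
\int_\Om N(x)\;b\cdot\nabla\phi(x)\,dx=0 .
$$
Thus $N$ is almost everywhere constant on each component of $\Om$. By (\ref{far}), it equals $|A|$ on the unbounded component. This contradicts (\ref{near}), and the theorem is proved.
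\end{proof}

\begin{remark}\label{r local}
Statement (a) puts no restriction on the curvature of $B$. Suppose that some piecewise smooth body has zero resistance in a set of directions of positive measure. By Theorem~\ref{t main}, a set of regular trajectories of positive measure then has $v^+=v$ and a reflection at a concave point. To prove the conjecture of \cite{PR1} in full, it would therefore suffice to show the following local statement: successive reflections in finitely many small smooth mirrors, at least one of which is concave at the points of reflection, cannot preserve the directions of a set of rays of positive measure. We do not prove this statement here.
\end{remark}

\end{document}
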